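\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Sharp Gaussian approximation and large deviations for Hankel determinants of random moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(m_1,\dots,m_{2n})$ be uniformly distributed on the moment space of the interval $[0,1]$, and let $\underline H_{2k}=(m_{i+j})_{i,j=0}^k$. Dette and Tomecki proved a functional central limit theorem for $\{\log\det\underline H_{2\lfloor nt\rfloor}\}_{t\in[0,1]}$. We find its exact rate for the uniform norm. If the process is centered at its mean, the Wasserstein distance to the limit has order $n^{-1/2}\log\log n$, and no other Gaussian process gives a smaller order. The Prokhorov distance has order $n^{-1/2}\log n$. We also prove the full functional large deviation principle, which had been left open, with an explicit rate function. This function contains a boundary term, which corrects the rate function previously stated for $\log\det\underline H_{2n}$.
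\end{abstract}

\section{Introduction}\label{sec1}

Hankel determinants are a basic tool in the theory of moments and of orthogonal polynomials. Random Hankel matrices are often built from independent entries [see for example \cite{bdj}]. A different model, with strongly dependent entries, arises if one picks a moment sequence at random. Let
$$
\mathcal M_n([0,1])=\Big\{(m_1,\dots,m_n)\ \Big|\ m_k=\int_0^1x^k\mu(dx),\ \mu\text{ a probability measure on }[0,1]\Big\}.
$$
\cite{cks} put the uniform distribution on this convex body and showed that the first coordinates have Gaussian fluctuations around the moments of the arcsine law. The associated large deviations are due to \cite{gl}. The range of the next moment was studied by \cite{dg}, and other intervals and distributions by \cite{dn} and \cite{dtv}.

Let $\mathbf m_{2n}$ be uniformly distributed on $\mathcal M_{2n}([0,1])$, put $m_0=1$ and $D_{n,2k}=\log\det(m_{i+j})_{i,j=0}^k$, and let $D^0_{2k}=-k(2k+1)\log2$ be the corresponding value for the arcsine law. The main limit theorem of \citet[Theorem 3.2]{dt} says that, with $r(t)=t+(1-t)\log(1-t)$,
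\begin{equation}\label{fclt}
\G_n(t):=\frac2{\sqrt n}\Big\{D_{n,2\lfloor nt\rfloor}-D^0_{2\lfloor nt\rfloor}+\frac n2r(t)\Big\}\ \Longrightarrow\ \G(t)
\end{equation}
for the uniform norm on $[0,1]$, where $\G$ is the continuous centered Gaussian process with covariance $\int_0^{s\wedge t}(t-x)(s-x)(1-x)^{-2}dx$. No rate is given there. For the process
\begin{equation}\label{Zn}
Z_n(t)=-\frac1n\big\{D_{n,2\lfloor nt\rfloor}-D^0_{2\lfloor nt\rfloor}\big\}
\end{equation}
the same paper states large deviation bounds with an implicit rate function, the lower bound being restricted to certain exposed points. Later, \cite{dt2} considered block Hankel matrices with growing blocks and obtained weak convergence, mod-Gaussian convergence for fixed $t$, and moderate and large deviations. For the determinants of the classical matrix ensembles, Berry--Esseen bounds are proved in \cite{dhr} and pathwise large deviations in \cite{rou}. We know of no earlier rate in \eqref{fclt} and of no full large deviation principle (LDP) for \eqref{Zn}.

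This paper settles both questions. Write $\Gb_n=\G_n-\E\G_n$. We construct a coupling for which
\begin{equation}\label{intro1}
\PP\Big(\|\Gb_n-\G\|_\infty>\frac{C\log\log n+x}{\sqrt n}\Big)\le Ce^{-cx},\qquad x>0,
\end{equation}
and we show that neither the term $\log\log n$ nor the exponential tail can be improved. For comparison, the approximation of a random walk by \cite{kmt} has $\log n$ in place of $\log\log n$. The centering in \eqref{fclt} has a logarithmic bias, and with it the Wasserstein distance to $\G$ equals $(\frac78\log n+O(1))/\sqrt n$. We further prove that $Z_n$ satisfies an LDP with the good rate function
\begin{equation}\label{intro2}
\mathcal I(z)=z(1-)+z(1)-\int_0^1\log\big(2z''(t)\big)\,dt
\end{equation}
on convex nondecreasing paths. It follows that the rate function for $Z_n(1)$ given in \cite{dt} has to be changed on $(1,\infty)$. We do not determine the best constants in \eqref{intro1}, and we do not treat unbounded intervals.

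Section \ref{sec2} represents the determinants by means of a gamma process. Section \ref{sec3} contains the coupling and the matching lower bounds, and Section \ref{sec4} the large deviations. Three technical lemmas are proved in the Appendix.

\section{Some facts about random moment sequences}\label{sec2}

Throughout, $c$ and $C$ are positive absolute constants which may change from line to line. The constants in $O(\cdot)$ are absolute, and $x\asymp y$ means $cy\le x\le Cy$. We use the subexponential norm $\|X\|_\psi=\sup_{\alpha\ge1}\alpha^{-1}(\E|X|^\alpha)^{1/\alpha}$, whose properties are listed in Lemma \ref{psi}. The standard normal distribution function and density are $\Phi$ and $\varphi$. The \emph{normal score} of a variable $X$ with continuous distribution function $F$ is $\Phi^{-1}(F(X))$.

\subsection{Canonical moments}

For an interior point of the moment space let $[m_i^-,m_i^+]$ be the range of the $i$th moment given the preceding ones. The canonical moments are $p_i=(m_i-m_i^-)/(m_i^+-m_i^-)$, and $q_i=1-p_i$. In these coordinates
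\begin{equation}\label{det}
\det\underline H_{2k}=\prod_{j=1}^k(p_{2j-1}q_{2j-1}p_{2j})^{k-j+1}q_{2j}^{k-j}
\end{equation}
[see \cite{ds}, Theorem 1.4.10]. The next result is due to \cite{cks}.

\begin{lem}\label{beta}
The canonical moments $p_1,\dots,p_{2n}$ of $\mathbf m_{2n}$ are independent, and $p_i$ has the Beta distribution $\beta(2n-i+1,2n-i+1)$.
\end{lem}

We index these variables by their parameter $a=2n-i+1\in\{1,\dots,2n\}$ and put
$$
Y_a=-\log(4p_iq_i),\qquad L_a=\ind\{a\text{ odd}\}\log(q_i/p_i).
$$
Then \eqref{det} becomes
\begin{equation}\label{V}
V(u):=-2\big\{D_{n,2(n-u)}-D^0_{2(n-u)}\big\}=\sum_{a=2u+1}^{2n}\big\{(a-2u)Y_a+L_a\big\},\qquad u=0,\dots,n.
\end{equation}
In particular, for $u<n$,
\begin{equation}\label{incr}
V(u)-V(u+1)=-2\log(2p_{2n-2u})+2\sum_{a=2u+2}^{2n}Y_a .
\end{equation}

\subsection{A gamma process representation}

A gamma process $\gamma$ on $(0,n]$ is a random measure with independent values on disjoint intervals, such that $\gamma(I)$ is Gamma distributed with shape $|I|$ and scale $1$. We write $\gamma_a=\gamma((\frac{a-1}2,\frac a2])$. We shall use the following standard fact: if the ratio $g/f$ of two densities is nondecreasing, then the quantile function of $g$ is at least that of $f$.

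\begin{lem}\label{rep}
The vector $\mathbf m_{2n}$ can be constructed from a gamma process $\gamma$ and independent fair signs $\epsilon_a$, independent of $\gamma$, in such a way that $Y_a$ and $|L_a|$ are functions of $\gamma_a$, $L_a=\epsilon_a|L_a|$, and
\begin{equation}\label{sand}
\frac{\gamma_a}a\le Y_a\le\frac{\gamma_a}{a-1/2},\qquad |L_a|\le Y_a+2\min\big\{\sqrt{Y_a},\log2\big\}.
\end{equation}
Moreover, with $\rho_a=aY_a-\gamma_a$,
\begin{equation}\label{rho}
0\le\rho_a\le\frac{\gamma_a}a,\qquad \E\rho_a=\frac1{8a}+O(a^{-2}),\qquad \|L_a\|_\psi\le\frac C{\sqrt a}.
\end{equation}
\end{lem}

\begin{proof}
The variable $e^{-Y_a}=1-(2p_i-1)^2$ has distribution $\beta(a,\frac12)$ and is independent of the sign $\epsilon_a$ of $q_i-p_i$. Hence the density of $Y_a$ is proportional to
$$
y^{-1/2}e^{-ay}\Big(\frac y{1-e^{-y}}\Big)^{1/2}=y^{-1/2}e^{-(a-1/2)y}\Big(\frac y{e^y-1}\Big)^{1/2}.
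$$
The last factor increases on the left and decreases on the right. So the quantile coupling of $Y_a$ and $\gamma_a$ satisfies the first part of \eqref{sand}. The second part follows from $|L_a|=Y_a+2\log(1+\sqrt{1-e^{-Y_a}})$, which holds for odd $a$. Finally, $\E Y_a=\frac{\Gamma'}\Gamma(a+\frac12)-\frac{\Gamma'}\Gamma(a)=\frac1{2a}+\frac1{8a^2}+O(a^{-3})$. Together with \eqref{sand} this gives \eqref{rho}.
\end{proof}

\section{Rates of convergence for Hankel determinant processes}\label{sec3}

The approximation error depends on the number of dyadic scales of $u=n(1-t)$ that are involved. We therefore put $K_0=[0,1]$, $K_l=[2^{l-1},2^l]\cap[0,n]$ for $l\ge1$, and
$$
\ell_n(t)=\log\frac{n+1}{n(1-t)+1}.
$$

\subsection{Strong approximation}

\begin{thm}\label{upper}
For every $n\ge2$ the processes $\G_n$ and $\G$ can be defined on one probability space such that
\begin{equation}\label{local}
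R_l:=\sqrt n\sup_{t:\,n(1-t)\in K_l}|\Gb_n(t)-\G(t)|\quad\text{satisfies}\quad\|R_l\|_\psi\le C
\end{equation}
for all nonempty $K_l$. Consequently, for all $T\in[0,1]$ and $x>0$,
\begin{equation}\label{global}
\PP\Big(\sqrt n\sup_{t\le T}|\Gb_n(t)-\G(t)|>x\Big)\le C\big(1+\ell_n(T)\big)e^{-cx}.
\end{equation}
Moreover, uniformly in $t\in[0,1]$,
\begin{equation}\label{bias}
\sqrt n\,\E\G_n(t)=\Big(nt-\lfloor nt\rfloor-\frac18\Big)\ell_n(t)+O(1).
\end{equation}
\end{thm}

The case $T=1$ is \eqref{intro1}. For fixed $T<1$ the error has order $n^{-1/2}$, with no logarithm.

\medskip
\noindent{\bf Proof.}
Let $f_u(v)=(1-u/v)_+$ for $0<v\le n$, and write $\mu(f)=\int_{(0,n]}f\,d\mu$ if $\mu$ is a measure or a Brownian motion. For the Lebesgue measure $\lambda$ and $u=n(1-t)$ we have $\lambda(f_u)=nr(t)$, so that
\begin{equation}\label{GV}
\sqrt n\,\G_n(t)=\lambda(f_u)-V(\lceil u\rceil).
\end{equation}
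Write $X(u)\approx X'(u)$ if $\|\sup_{u\in K_l}|X(u)-X'(u)|\|_\psi\le C$ for all $l$. Put $M(u)=\sum_{a>2u}L_a$ and $b(u)=\log\frac{n+1}{u+1}$. We construct standard Brownian motions $B$ and $W$ on $[0,n]$ such that, for integer $u$,
\begin{align}
V(u)&\approx\gamma(f_u)+\tfrac18b(u)+M(u),\label{as1}\\
\gamma(f_u)&\approx\lambda(f_u)+B(f_u),\label{as2}\\
B(f_u)+M(u)&\approx W(f_u),\label{as3}
\end{align}
and, for real $u$,
\begin{equation}\label{as4}
W(f_{\lceil u\rceil})\approx W(f_u),\qquad\lambda(f_u)-\lambda(f_{\lceil u\rceil})\approx(\lceil u\rceil-u)b(u).
\end{equation}
The process $\G(t)=-n^{-1/2}W(f_{n(1-t)})$ has the required covariance, and \eqref{GV}--\eqref{as4} give
$$
\sqrt n\big(\G_n(t)-\G(t)\big)\approx\big(nt-\lfloor nt\rfloor-\tfrac18\big)\ell_n(t).
$$
Taking expectations yields \eqref{bias}, and subtracting them yields \eqref{local}. The interval $[n(1-T),n]$ meets at most $C(1+\ell_n(T))$ of the sets $K_l$, which proves \eqref{global}.

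\medskip
\noindent{\it Proof of \eqref{as1}.}
By \eqref{V} we have $V(u)-M(u)=\sum_af_u(a/2)(\gamma_a+\rho_a)$. The weights $f_u(a/2)$ lie in $[0,1]$ and increase with $a$, so summation by parts gives
$$
\Big|\sum_af_u(a/2)(\rho_a-\E\rho_a)\Big|\le\max_k\Big|\sum_{a\ge k}(\rho_a-\E\rho_a)\Big|.
$$
The right side has bounded $\psi$-norm by \eqref{rho} and Lemma \ref{psi}(c). Next, \eqref{rho} gives $\sum_af_u(a/2)\E\rho_a=\frac18b(u)+O(1)$. Finally, $\sum_af_u(a/2)\gamma_a-\gamma(f_u)$ vanishes for $u=0$. For integers $1\le U\le u\le2U$ it lies between $0$ and $4U\sum_{a>2U}\gamma_a/(a(a-1))$, whose $\psi$-norm is at most $2\|\gamma_1\|_\psi$.

\medskip
\noindent{\it Proof of \eqref{as2}.}
We use the dyadic scheme of \cite{kmt} and expand $f_u$ in the Haar basis, as in \cite{rio} and \cite{gn}. The point is that the errors of the different levels are summable here.

Let $J=\lfloor\log_2n\rfloor$ and $d_j=n2^{-j}$, so that $1\le d_J<2$. Let $\mathcal D_j$ be the partition of $(0,n]$ into the intervals $(id_j,(i+1)d_j]$. For $I\in\mathcal D_j$, $j<J$, with halves $I^-$ and $I^+$, put $x_I=(\gamma(I^-)-\gamma(I^+))/\gamma(I)$. The sum and the ratio of two independent Gamma variables with equal scale are independent. Hence $\gamma((0,n])$ and all the $x_I$ are independent, and $(1+x_I)/2\sim\beta(d_j/2,d_j/2)$. Let $\xi_0$ and $\xi_I$ be their normal scores. We define $B$ by
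$$
B((0,n])=\sqrt n\,\xi_0,\qquad B(I^-)-B(I^+)=\sqrt{|I|}\,\xi_I,
$$
and fill in the intervals of $\mathcal D_J$ with Brownian bridges independent of everything else. By L\'evy's construction $B$ is a Brownian motion. Put $\Delta=\gamma-\lambda-B$ and
$$
\delta_I=\Delta(I^-)-\Delta(I^+)=(\gamma(I)-|I|)x_I+\big(|I|x_I-\sqrt{|I|}\,\xi_I\big).
$$
If $\xi_I'$ is the normal score of $\gamma(I)$, then Lemma \ref{quant} and $|x_I|\le1$ give $|\delta_I|\le C(1+\xi_I^2+\xi_I'^2)$. Thus $\|\delta_I\|_\psi\le C$, and likewise $\|\Delta((0,n])\|_\psi\le C$. The latter bound settles the case $u=0$.

Let $\bar f_I$ be the average of $f$ over $I$. Then
\begin{equation}\label{haar}
\Delta(f)=\bar f_{(0,n]}\,\Delta((0,n])+\sum_{j=0}^J\sum_{I\in\mathcal D_j}\Lambda_I(f),
\end{equation}
where $\Lambda_I(f)=\frac12\delta_I(\bar f_{I^-}-\bar f_{I^+})$ for $j<J$ and $\Lambda_I(f)=\int_I(f-\bar f_I)\,d\Delta$ for $j=J$. The linear functional $\Lambda_I$ is centered and vanishes on constants. It depends only on the restriction of $\gamma$ to $I$ and, if $j=J$, on the bridge on $I$. So the $\Lambda_I$ of one level are independent. For monotone Lipschitz functions $f$ on $I$ we have
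$$
|\Lambda_I(f)|\le A_I\osc_If,\qquad\|A_I\|_\psi\le C,
$$
where $\osc_If=\sup_If-\inf_If$. Here $A_I=|\delta_I|$ for $j<J$. For $j=J$ we integrate by parts and take $A_I=2\sup_{v\in I}|\Delta((\inf I,v])|$.

Fix $U\ge1$ and a level $j$. Write $d=d_j$, $I_i=(id,(i+1)d]$ and $E_j=\sup_{U\le u\le2U}|\sum_i\Lambda_{I_i}(f_u)|$. We claim that
\begin{equation}\label{level}
\|E_j\|_\psi\le C\min\big\{\sqrt{U/d},\sqrt{d/U}\big\}.
\end{equation}
Suppose that $d>2U$, so that $j<J$. Since $0\le1-f_u(v)\le\sqrt{u/v}$, we have $|\Lambda_{I_0}(f_u)|\le2|\delta_{I_0}|\sqrt{2U/d}$. For $i\ge1$ we have $\osc_{I_i}f_u\le2U/(d\,i(i+1))$. The triangle inequality gives \eqref{level}.

Suppose that $d\le2U$. Intervals to the left of $u$ contribute nothing. The interval $I$ containing $u$ contributes at most $A_Id/U$, because $f_u$ has Lipschitz constant $1/u$. At most $U/d+2$ intervals occur in this role. By Lemma \ref{psi}(b) the supremum of this contribution has $\psi$-norm at most $C(d/U)\log(U/d+2)\le C\sqrt{d/U}$. The intervals to the right of $u$ contribute $-u\sum_{i\ge u/d}\Lambda_{I_i}(v\mapsto1/v)$. By Lemma \ref{psi}(c) the supremum of this term has $\psi$-norm at most
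$$
CU\Big(\sum_{i\ge U/d}d^{-2}i^{-4}\Big)^{1/2}\le C\sqrt{d/U}.
$$
This proves \eqref{level}. The sum of these bounds over $j$ is at most $C$, and \eqref{as2} follows from \eqref{haar}.

\medskip
\noindent{\it Proof of \eqref{as3}.}
The variable $M(0)$ has variance of order $\log n$, so $M$ cannot be discarded. We replace it by a Gaussian process independent of $B$ and absorb that process into the Brownian motion.

Let $e$ be the positive multiple of $v(v-\frac32)\ind\{1<v\le2\}$ with $\int e^2=1$. Then $\int e(v)v^{-1}dv=0$ and $c_e:=\int e>0$. The functions $e_l(v)=2^{-l/2}e(2^{-l}v)$, $0\le l<J$, are orthonormal in $L^2(0,n)$. The function $g_l(u)=c_e^{-1}2^{-l/2}\lambda(f_ue_l)$ is bounded by $C$, equals $1$ for $u\le2^l$ and vanishes for $u\ge2^{l+1}$. Let $\mathcal A_l=\{a:2^{l+1}<a\le2^{l+2}\}$ and $M_l=\sum_{a\in\mathcal A_l}L_a$. By \eqref{rho} and Lemma \ref{psi}(c), the maximal partial sum of the $L_a$ over any one block $\mathcal A_l$ has bounded $\psi$-norm. The same holds for the remaining indices $a\le2$ and $2^{J+1}<a\le2n$. Therefore
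\begin{equation}\label{Mblock}
M(u)\approx\sum_{l<J}M_lg_l(u).
\end{equation}

Given $\mathcal F=\sigma(\gamma,B)$, the $M_l$ are independent weighted sums of signs, with variances $s_l^2=\sum_{a\in\mathcal A_l}L_a^2$. Couple $M_l$ to a standard normal variable $\zeta_l$ by the conditional quantile transform, using a new uniform variable for each $l$ to resolve the atoms. Then the $\zeta_l$ are independent of each other and of $\mathcal F$. The mean central limit theorem states that the distribution function of a sum of independent centered variables $X_i$ with total variance $s^2$ is within $L^1$-distance $s^{-2}\sum\E|X_i|^3$ of that of $\mathcal N(0,s^2)$ [see \cite{gol}]. The quantile coupling attains this distance, so
$$
\E\big[|M_l-s_l\zeta_l|\ \big|\ \mathcal F\big]\le\max_{a\in\mathcal A_l}|L_a|.
$$
Put $\tau_l^2=\E s_l^2\le C$ and $Q_l=|M_l-\tau_l\zeta_l|$. The $Q_l$ depend on disjoint blocks and are therefore independent. They satisfy $\|Q_l\|_\psi\le C$ and
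$$
\E Q_l\le\E\max_{a\in\mathcal A_l}|L_a|+\E|s_l^2-\tau_l^2|^{1/2}\le2\Big(\sum_{a\in\mathcal A_l}\E L_a^4\Big)^{1/4}\le C2^{-l/4}.
$$
For small $c$ it follows that $\E e^{cQ_l}\le1+c(\E Q_l)^{1/2}(\E Q_le^{2cQ_l})^{1/2}\le1+C2^{-l/8}$. Multiplying over $l$ we obtain $\|\sum_lQ_l\|_\psi\le C$. Hence $M_l$ may be replaced by $\tau_l\zeta_l$ in \eqref{Mblock}.

Now let $\eta_l=B(e_l)$, $\omega_l=c_e^{-1}2^{-l/2}\tau_l$ and
$$
\eta_l'=\frac{\eta_l+\omega_l\zeta_l}{\sqrt{1+\omega_l^2}},\qquad W(v)=B(v)+\sum_{l<J}(\eta_l'-\eta_l)\int_0^ve_l .
$$
The $\eta_l'$ are independent standard normal variables, independent of $B-\sum_l\eta_l\int_0^\cdot e_l$. Thus $W$ is a Brownian motion. Moreover,
$$
B(f_u)+\sum_{l<J}\tau_l\zeta_lg_l(u)-W(f_u)=\sum_{l<J}c_e2^{l/2}\Big(\sqrt{1+\omega_l^2}-1\Big)\eta_l'\,g_l(u).
$$
The right side is bounded in absolute value by $C\sum_l2^{-l/2}|\eta_l'|$, and \eqref{as3} follows.

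\medskip
\noindent{\it Proof of \eqref{as4}.}
Since $f_u(v)=\int_u^n\ind\{s<v\}v^{-1}ds$, we have $W(f_u)=\int_u^nN(s)\,ds$ with $N(s)=\int_s^nv^{-1}dW(v)$. This is a Gaussian martingale in reversed time with variance at most $1/s$. Hence
$$
|W(f_u)-W(f_{\lceil u\rceil})|\le\sup_{s\ge1}|N(s)|+\int_0^1|N(s)|\,ds,
$$
and the right side has bounded $\psi$-norm by the inequalities of Doob and Minkowski. In the same way $\lambda(f_u)-\lambda(f_{\lceil u\rceil})=\int_u^{\lceil u\rceil}\log(n/s)\,ds=(\lceil u\rceil-u)b(u)+O(1)$. This completes the proof of Theorem \ref{upper}.\hfill$\Box$

\subsection{Lower bounds and exact rates}

By \eqref{global} the expected error on $[0,T]$ is at most $Cn^{-1/2}\log(2+\ell_n(T))$. The next theorem shows that this order cannot be lowered by changing the centering, the covariance or the interpolation between the points $k/n$.

\begin{thm}\label{lower}
There is an $n_0$ such that the following holds for all $n\ge n_0$ and $T\in[\frac34,1]$. If $\mathcal H$ is any Gaussian process defined on the same probability space as $\mathbf m_{2n}$, then
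$$
\E\max_{0\le k\le nT}\big|\G_n(k/n)-\mathcal H(k/n)\big|\ge c\,\frac{\log(2+\ell_n(T))}{\sqrt n}.
$$
\end{thm}

\begin{proof}
We use that $V$ is skewed on every scale, while a centered Gaussian vector is symmetric. Let $h_l=\lfloor n3^{-l}\rfloor$, and let $N$ be the largest $l$ with $h_l\ge\max\{n(1-T),\sqrt n\}$. For large $n$ we have $N\ge1$ and $c(1+\ell_n(T))\le N\le\log n$. For $1\le l\le N$ let $S_l$ be the variable $V(h_l)-2V(2h_l)+V(3h_l)$ minus its mean, and let $\sigma_l^2$ be its variance. By \eqref{tent} below, $S_l$ involves only the indices $2h_l<a\le6h_l$. Since $3h_{l+1}\le h_l$, the $S_l$ are independent.

Define $x$ by $1-\Phi(x)=1/(100N)$. Then $x>2$ and $x^2\asymp\log(1+N)$. The function
$$
F(s_1,\dots,s_N)=\max_{l\le N}\min\big\{(s_l-x\sigma_l)_+,\sigma_l\big\}
$$
is $1$-Lipschitz for the maximum norm. Let $w/\sqrt n$ be the expectation in the theorem. Replacing $\G_n$ by $\mathcal H$ in \eqref{GV} and forming the same centered differences, we get a centered Gaussian vector $\tilde S$ with $\E\max_l|S_l-\tilde S_l|\le8w$. Since $\E F(\tilde S)=\E F(-\tilde S)$,
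\begin{equation}\label{sym}
\E F(S)-\E F(-S)\le16w.
\end{equation}

For $y\ge0$ put $\pi_l^\pm(y)=\PP(\pm S_l>x\sigma_l+y)\ind\{y<\sigma_l\}$. We apply Lemma \ref{edge} with $z=x+y/\sigma_l\in[x,x+1]$. In this range $\varphi(z)\ge c\varphi(x)^2\ge c(\log n)^{-2}$, whereas $h_l\ge\sqrt n$. So for large $n$ the remainder in that lemma is negligible compared with the skewness term, and
$$
\pi_l^+(y)-\pi_l^-(y)\ge\frac{cx^2}{\sigma_l}\varphi\Big(x+\frac y{\sigma_l}\Big)\ind\{y<\sigma_l\},\qquad\sum_{l\le N}\pi_l^+(y)\le\frac12 .
$$
By independence and telescoping,
$$
\PP(F(S)>y)-\PP(F(-S)>y)=\prod_l(1-\pi_l^-(y))-\prod_l(1-\pi_l^+(y))\ge\frac12\sum_l\big(\pi_l^+(y)-\pi_l^-(y)\big).
$$
Integration over $y$ gives $\E F(S)-\E F(-S)\ge cx^2N(\Phi(x+1)-\Phi(x))\ge cx^2$. The assertion now follows from \eqref{sym}.
\end{proof}

For $\alpha\ge1$ let $\mathcal W_\alpha(X,X')$ be the infimum of $(\E\|X-X'\|_\infty^\alpha)^{1/\alpha}$ over all couplings of two processes. Let $d_P$ be the Prokhorov distance of their laws for the uniform norm.

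\begin{cor}\label{rates}
Uniformly in $n\ge n_0$ and $\alpha\ge1$,
\begin{align}
\mathcal W_\alpha(\Gb_n,\G)&\asymp\frac{\alpha+\log\log n}{\sqrt n},\label{r1}\\
\mathcal W_\alpha(\G_n,\G)&=\frac{7\log n}{8\sqrt n}+O\Big(\frac\alpha{\sqrt n}\Big),\label{r2}\\
d_P(\G_n,\G)\asymp d_P(\Gb_n,\G)&\asymp\frac{\log n}{\sqrt n}.\label{r3}
\end{align}
\end{cor}

\begin{proof}
The upper bounds in \eqref{r1} and \eqref{r3} follow from \eqref{global} and \eqref{bias}. The lower bound of order $n^{-1/2}\log\log n$ in \eqref{r1} is Theorem \ref{lower} with $T=1$.

The variable $\mathcal E=-\log p_{2n}$ is standard exponential. By \eqref{incr}, the jumps of $\sqrt n\,\G_n$ and $\sqrt n\,\Gb_n$ at $t=1$ have the form $X-2\mathcal E$ with $X$ independent of $\mathcal E$. The distance from a path to any continuous function is at least half the size of its jump. Hence Jensen's inequality gives $\sqrt n\,\mathcal W_\alpha(\Gb_n,\G)\ge(\E|\mathcal E-1|^\alpha)^{1/\alpha}\ge c\alpha$, which completes \eqref{r1}. For each value of $X$, one of the events $\{2\mathcal E\le1\}$ and $\{2\mathcal E\ge1+\frac12\log n\}$ implies $|X-2\mathcal E|\ge\frac14\log n$. So each of the two processes has distance at least $\log n/(8\sqrt n)$ from $C([0,1])$ with probability at least $cn^{-1/4}$. This completes \eqref{r3}.

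By \eqref{bias} we have $\sqrt n\|\E\G_n\|_\infty=\frac78\log n+O(1)$, as is seen by letting $t\uparrow1$. Since $\mathcal W_\alpha(\G_n,\G)\ge\|\E\G_n\|_\infty$, this is the lower bound in \eqref{r2}. If $n(1-t)\in K_l$, then $\ell_n(t)\le\log n-l\log2+C$. The coupling of Theorem \ref{upper} therefore satisfies
$$
\sqrt n\|\G_n-\G\|_\infty\le\tfrac78\log n+C+\sup_l(R_l-l/2)_+ .
$$
The last term has bounded $\psi$-norm by \eqref{local} and a union bound.
\end{proof}

\section{Large deviations}\label{sec4}

Let $\mathcal X$ be the space of c\`adl\`ag functions on $[0,1]$ with $z(0)=0$, equipped with the norm
$$
\|z\|_*=|z(1)|+\sup_{0\le t<1}(1-t)|z(t)|.
$$
Convergence in this norm implies convergence at $t=1$ and uniform convergence on $[0,T]$ for each $T<1$. Remark \ref{nosup} shows that the uniform norm cannot be used. If $z\in\mathcal X$ is convex and nondecreasing, we define $\mathcal I(z)$ by \eqref{intro2}, where $z''$ is the almost everywhere derivative of the right derivative $z'$. Such a function may jump at $t=1$. For all other $z$ we put $\mathcal I(z)=\infty$.

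\begin{thm}\label{ldp}
The sequence $(Z_n)$ satisfies an LDP in $\mathcal X$ with speed $n$ and good rate function $\mathcal I$.
\end{thm}

\noindent{\bf Proof.}
We separate the last canonical moments from the others. Let $n\ge4$, $h=\lfloor\sqrt n\rfloor$ and
$$
\theta_n=\frac1{2n}\sum_{a\le2h}(aY_a+L_a).
$$
Let $\mu_n$ be the image of the restriction of $\gamma/(n-h)$ to $(h,n]$ under the map $x(v)=(n-v)/(n-h)$. Then $\mu_n$ and $\theta_n$ are independent, and $\mu_n$ is a gamma process of length $n-h\sim n$, rescaled in time and mass. By the theorem of \cite{ls} [see also \cite{naj}], such a sequence satisfies an LDP in the space of finite measures on $[0,1]$ with the weak topology, with speed $n$ and good rate function
$$
\mathcal K(\mu)=\mu([0,1])-1-\int_0^1\log\mu_{ac}(x)\,dx.
$$
Here $\mu_{ac}$ is the density of the absolutely continuous part of $\mu$.

Put $\kappa_t(x)=(t-x)_+/(1-x)$ for $t<1$, with $\kappa_t(1)=0$, and $\kappa_1\equiv1$. Define
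$$
\Psi(\mu,y)(t)=\frac12\int\kappa_t\,d\mu+y\ind\{t=1\}.
$$
The functions $(1-t)\kappa_t$ are bounded by $1$ and $1$-Lipschitz, so $\Psi$ is a continuous map into $\mathcal X$. We prove the following three assertions:
\begin{gather}
(\theta_n)\text{ satisfies an LDP with rate function $y$ for $y\ge0$ and $\infty$ for $y<0$},\label{l1}\\
\|Z_n-\Psi(\mu_n,\theta_n)\|_*\le Cn^{-1/4}\big(1+\gamma((0,n])/n\big),\label{l2}\\
\mathcal I(z)=\inf\{\mathcal K(\mu)+y:\ y\ge0,\ \Psi(\mu,y)=z\}.\label{l3}
\end{gather}
By \eqref{l1} and independence, $(\mu_n,\theta_n)$ satisfies an LDP with the good rate function $\mathcal K(\mu)+y$, $y\ge0$. Since $\PP(\gamma((0,n])>nR)\le(2e^{-R/2})^n$, the two processes in \eqref{l2} are exponentially equivalent. The theorem then follows from \eqref{l3} and the contraction principle [see \cite{dz}, Theorems 4.2.1 and 4.2.13].

\medskip
\noindent{\it Proof of \eqref{l1}.}
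With $\mathcal E=-\log p_{2n}$ we have $\frac12(Y_1+L_1)=\mathcal E-\log2$. By \eqref{sand}, $|L_a|\le Y_a+2\log2$, and $\frac12(a+1)Y_a\le\gamma_a$ for $a\ge2$. Hence
$$
\mathcal E-h\log2\le n\theta_n\le\mathcal E+\sum_{a=2}^{2h}\gamma_a+h\log2.
$$
For $y>0$ and $0<s<1$ this gives
$$
2^{-h}e^{-ny}\le\PP(\theta_n>y)\le2^h(1-s)^{-h-1/2}e^{-sny}.
$$
Thus $n^{-1}\log\PP(\theta_n>y)\to-y$ for all $y>0$. This limit is continuous and strictly decreasing in $y$, and $\theta_n\ge-hn^{-1}\log2$. These facts imply \eqref{l1}.

\medskip
\noindent{\it Proof of \eqref{l2}.}
We have $Z_n(t)=V(u)/(2n)$ with $u=\lceil n(1-t)\rceil$. The terms with $a\le2h$ in \eqref{V} contribute exactly $\theta_n$ if $t=1$. If $t<1$, they are absent unless $1-t\le h/n$, and by \eqref{sand} they contribute at most $C(h+\gamma((0,h]))/n$ in absolute value.

For $a>2h$ we have $\rho_a+|L_a|\le C(1+\gamma_a)/\sqrt h$. Within the error allowed in \eqref{l2}, the contribution of these terms can therefore be replaced by
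$$
\frac1{2(n-h)}\sum_{a>2h}f_u(a/2)\gamma_a .
$$
For $t=1$ this equals $\frac12\int\kappa_1d\mu_n$. Let $t<1$ and $s=\lfloor nt\rfloor/n$. Then $f_u(a/2)=\kappa_s(1-\frac a{2n})$ and $(1-t)|\kappa_s-\kappa_t|\le1/n$. For $v\in(\frac{a-1}2,\frac a2]$ we also have $|x(v)-(1-\frac a{2n})|\le(h+1)/n$. Hence $(1-t)|f_u(a/2)-\kappa_t(x(v))|\le(h+2)/n$, and \eqref{l2} follows.

\medskip
\noindent{\it Proof of \eqref{l3}.}
If $y\ge0$, then $\Psi(\mu,y)$ is convex and nondecreasing. Conversely, let $z\in\mathcal X$ be convex and nondecreasing. Then $z(t)=\int(t-x)_+\,dz'(x)$ for $t<1$, where the measure $dz'$ on $[0,1)$ has mass $z'(0)$ at $0$, and no other measure has this property. So $\Psi(\mu,y)=z$ on $[0,1)$ if and only if $\mu(dx)=2(1-x)\,dz'(x)$ on $[0,1)$. In that case $\mu([0,1))=2z(1-)$ by monotone convergence, and the condition at $t=1$ reads
$$
\tfrac12\mu(\{1\})+y=z(1)-z(1-).
$$
Under this condition $\mu(\{1\})+y$ is smallest for $\mu(\{1\})=0$. The infimum in \eqref{l3} is therefore
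$$
2z(1-)-1-\int_0^1\log\big(2(1-x)z''(x)\big)dx+z(1)-z(1-).
$$
This equals $\mathcal I(z)$, because $\int_0^1\log(1-x)\,dx=-1$.\hfill$\Box$

\medskip
\cite{dt} formulate the problem for the signed measure $\nu_n$ with distribution function $Z_n$. This version is a consequence of Theorem \ref{ldp}.

\begin{cor}\label{ldpcor}
{\rm(a)} The sequence $(\nu_n)$ satisfies an LDP in the space of signed measures on $[0,1]$ with the weak-$*$ topology. Its good rate function is $\mathcal I(t\mapsto\nu([0,t]))$ if $\nu(\{0\})=0$, and $\infty$ otherwise.

{\rm(b)} The sequence $(Z_n(1))$ satisfies an LDP with the good rate function
$$
\mathcal I_1(x)=\begin{cases}\infty,&x\le0,\\ 2x-1-\log(2x),&0<x\le1,\\ x-\log2,&x>1.\end{cases}
$$
\end{cor}

\begin{proof}
(a) By \eqref{incr} each of the $n$ jumps of $Z_n$ is at least $-n^{-1}\log2$. So $Z_n$ lies in the set of those $z\in\mathcal X$ whose total variation is at most $z(1)+2\log2$. This set is closed, and the LDP holds on it. On this set $z\mapsto dz$ is weak-$*$ continuous by Helly's theorem, and the contraction principle applies.

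(b) By Jensen's inequality the minimum of $\mathcal K$ over measures of mass $2s$ is $2s-1-\log(2s)$. Hence \eqref{l3} gives $\mathcal I_1(x)=\inf_{0<s\le x}\{2s-1-\log(2s)+x-s\}$. For $x>0$ the infimum is attained at $s=x\wedge1$.
\end{proof}

\begin{rem}
Corollary 4.7 of \cite{dt} states the rate function $2x-1-\log(2x)$ for all $x>0$. One can see directly that this cannot hold. Summing \eqref{incr} gives $nZ_n(1)\ge\mathcal E-n\log2$, and so $\PP(Z_n(1)\ge x)\ge e^{-n(x+\log2)}$. The same inequality shows that $\E e^{snZ_n(1)}=\infty$ for $s\ge1$, whereas Theorem 4.1 of that paper would give a finite value for $s<2$ and large $n$. That a few exceptional summands can add a linear piece to a rate function is known from other models [see \cite{bgr} and \cite{mnp}].
\end{rem}

\begin{rem}\label{nosup}
For the uniform norm, $(Z_n)$ satisfies no LDP with speed $n$. Indeed, comparing its lower bound with the upper bound of Theorem \ref{ldp} on small $\|\cdot\|_*$-balls shows that a rate function would have to be at least $\mathcal I$. It would then be infinite on the uniformly closed set $A=\{z:\sup_{0<t<1}|z(t)-z(t-)|\ge1\}$, which contains no convex function. But \eqref{incr} with $u=1$ gives $\PP(Z_n\in A)\ge\PP(2p_{2n-2}\le e^{-n})\ge ce^{-3n}$.
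\end{rem}

On all smaller scales the uniform norm can be used.

\begin{cor}
If $b_n\to\infty$ and $b_n/\sqrt n\to0$, then $(\G_n/b_n)$ satisfies an LDP for the uniform norm with speed $b_n^2$. The good rate function is $\frac12\int_0^1(1-t)^2g''(t)^2dt$ if $g(t)=\int_0^1\kappa_t(x)k(x)\,dx$ for some $k\in L^2(0,1)$ and all $t$, and it is $\infty$ otherwise.
\end{cor}

\begin{proof}
The covariance of $\G$ is $\int_0^1\kappa_s\kappa_t$, and $k(t)=(1-t)g''(t)$. So the stated function is half the squared Cameron--Martin norm of $\G$, and $\G/b_n$ satisfies this LDP by Schilder's theorem for Gaussian measures [see \cite{dst}, Section 3.4]. By Theorem \ref{upper}, $\PP(\|\G_n-\G\|_\infty>\varepsilon b_n)\le Cn^Ce^{-c\varepsilon b_n\sqrt n}$. This gives exponential equivalence at speed $b_n^2$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lem}\label{psi}
{\rm(a)} The bounds $\|X\|_\psi\le K$, $\E e^{|X|/K}\le2$, and $\PP(|X|>x)\le2e^{-x/K}$ for all $x>0$, are equivalent up to absolute factors in $K$.

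{\rm(b)} $\|\max_{i\le k}|X_i|\|_\psi\le C\log(2k)\max_i\|X_i\|_\psi$.

{\rm(c)} If the $X_i$ are independent and centered, then $\|\max_k|\sum_{i\le k}X_i|\|_\psi\le C(\sum_i\|X_i\|_\psi^2)^{1/2}$.
\end{lem}

\begin{proof}
Part (a) is Proposition 2.7.1 in \cite{ver}, and (b) follows by a union bound. For (c) put $s^2=\sum_i\|X_i\|_\psi^2$. Bernstein's inequality [Theorem 2.8.1 in the same book] gives $\PP(|\sum_iX_i|>x)\le2\exp(-c\min\{x^2/s^2,x/s\})$, so $\|\sum_iX_i\|_\psi\le Cs$. Now apply Doob's $L^\alpha$-inequality for $\alpha\ge2$.
\end{proof}

The next lemma is a quantile inequality of the type used by \cite{kmt}. We need it on the whole real line and include a proof.

\begin{lem}\label{quant}
Let $d\ge1$, and let $\xi$ be the normal score of $X$.

{\rm(a)} If $X$ is Gamma distributed with shape $d$ and scale $1$, then $|X-d-\sqrt d\,\xi|\le C(1+\xi^2)$.

{\rm(b)} If $(1+X)/2\sim\beta(d/2,d/2)$, then $|dX-\sqrt d\,\xi|\le C(1+\xi^2)$ and $\sqrt d\,|X|\le|\xi|+C$.
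\end{lem}

\begin{proof}
Suppose that an increasing function $Y$ of $X$ has a density proportional to $e^{-dy^2/2}w(y)$ on $\mathbb R$, where $|(\log w)'|\le C$. Then the density of $\sqrt d\,Y$ has a nonincreasing ratio to that of $\mathcal N(C/\sqrt d,1)$ and a nondecreasing ratio to that of $\mathcal N(-C/\sqrt d,1)$. Hence
\begin{equation}\label{shift}
|\sqrt d\,Y-\xi|\le C/\sqrt d.
\end{equation}

(a) Let $y(x)=\operatorname{sgn}(x)\sqrt{2(e^x-1-x)}$, a smooth diffeomorphism of $\mathbb R$, and $Y=y(\log(X/d))$. Then $w=y/(e^x-1)$ is smooth and positive. The derivative $(\log w)'=1/y-ye^x/(e^x-1)^2$ tends to $0$ as $y\to\pm\infty$, so \eqref{shift} holds. Also $|e^x-1-y|\le Cy^2$, as one checks at $0$ and at $\pm\infty$. Thus $|X-d-dY|\le CdY^2$, and (a) follows.

(b) Let $y(x)=\operatorname{sgn}(x)\sqrt{-\log(1-x^2)}$ and $Y=y(X)$. The density of $X$ is proportional to $(1-x^2)^{d/2-1}$, so $w=y/x=(y^2/(1-e^{-y^2}))^{1/2}$. The derivative $(\log w)'=1/y-y/(e^{y^2}-1)$ is bounded, and \eqref{shift} holds. Both claims now follow from $|y|-y^2\le|x|\le|y|$.
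\end{proof}

\begin{lem}\label{edge}
Let $h$ be an integer with $C\le h\le n/3$. Let $S$ be the variable $V(h)-2V(2h)+V(3h)$ minus its mean, $\sigma^2=\E S^2$ and $\chi=\E S^3$. Then $\sigma^2\asymp h$, $\chi\asymp h$ and, uniformly in $z\in\mathbb R$,
$$
\PP(\pm S>z\sigma)=1-\Phi(z)\pm\frac\chi{6\sigma^3}(z^2-1)\varphi(z)+O(1/h).
$$
\end{lem}

\begin{proof}
By \eqref{V},
\begin{equation}\label{tent}
V(h)-2V(2h)+V(3h)=\sum_{2h<a\le6h}(w_aY_a\pm L_a),\qquad w_a=2h-|a-4h|,
\end{equation}
with the plus sign for $a\le4h$. The summands are independent. By \eqref{rho} they differ from $(w_a/a)\gamma_a$ by $O(h^{-1/2})$ in $\psi$-norm. Hence
$$
\sigma^2=\tfrac12\sum_a(w_a/a)^2+O(\sqrt h),\qquad\chi=\sum_a(w_a/a)^3+O(\sqrt h).
$$
Both have order $h$, since $0\le w_a/a\le1$ always and $w_a/a\ge\frac15$ for $3h\le a\le5h$.

Let $\phi(\theta)=\E e^{i\theta S/\sigma}$ and $\phi_0(\theta)=e^{-\theta^2/2}(1-i\chi\theta^3/(6\sigma^3))$. By Fourier inversion it suffices to show that $\int_0^\infty|\phi-\phi_0|\,\theta^{-1}d\theta=O(1/h)$. The summands have bounded fourth moments, so for $0\le\theta\le h^{1/6}$ we have $\log\phi(\theta)=-\theta^2/2-i\chi\theta^3/(6\sigma^3)+O(\theta^4/h)$. Thus $|\phi-\phi_0|\le Ch^{-1}(\theta^4+\theta^6)e^{-\theta^2/2}$ in this range.

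For larger $\theta$ we use $e^{-Y_a}\sim\beta(a,\frac12)$. Fix $s$ and put $g(x)=\log(1+s^2/x^2)$, which is convex on $(0,\infty)$. The product formula for the Gamma function gives
$$
-2\log|\E e^{isY_a}|=\sum_{j\ge0}\big\{g(a+j)-g(a+j+\tfrac12)\big\}\ge\frac12\sum_{j\ge0}\big\{g(a+j)-g(a+j+1)\big\}=\frac{g(a)}2.
$$
There are at least $h$ even indices $a$ in $[3h,5h]$, and $L_a=0$ for these. Hence $|\phi(\theta)|\le(1+c\theta^2/h)^{-h/4}\le C\theta^{-6}$. We also have $|\phi_0(\theta)|\le C\theta^{-6}$, so the integral over $\theta>h^{1/6}$ is $O(1/h)$.
\end{proof}

\end{document}
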